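\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ct}{\mathsf{t}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Binding and saturation for heavy baryons with many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $B$ baryons made of non-relativistic quarks with $\mathrm{SU}(N)$ colour-Coulomb forces, the standard model of nuclear matter for heavy quarks and large $N$. We prove that Hartree--Fock theory gives the ground-state energy when $N\to\infty$, uniformly in $B$. We then prove that baryons bind, with an energy of order $N$ per baryon, for every $B\geq 2$. Nuclear matter is thus self-bound at leading order, contrary to what had been predicted.
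\end{abstract}

\maketitle

\section{Introduction}

Take $n$ non-relativistic quarks in $\R^3$, each with $N\geq 2$ colours and $q\geq1$ spin-flavour states. Their Hilbert space is
$$ \gH_n=\bigwedge\nolimits^{n}\left(\gh\otimes\C^N\right),\qquad \gh=L^2(\R^3;\C^q). $$
Heavy quarks interact mainly through the colour-Coulomb force. In suitable units the Hamiltonian is
\begin{equation}\label{eq:H}
H_n=\sum_{j=1}^n-\Delta_j+\sum_{1\leq i<j\leq n}\frac{\ct_{ij}}{|x_i-x_j|},\qquad
\ct_{ij}=\frac{2N}{N^2-1}\left(\mathrm{Ex}_{ij}-\frac1N\right),
\end{equation}
where $\mathrm{Ex}_{ij}$ exchanges the colours of particles $i$ and $j$. Equivalently,
$$\ct_{ij}=\frac{2}{C_F}\sum_A\tau^A_i\tau^A_j,\qquad C_F=\sum_A(\tau^A)^2=\frac{N^2-1}{2N},$$
with $\tau^A$ the generators of $\mathrm{SU}(N)$. The coupling is of order $1/N$, which is 't~Hooft's scaling. Physical states are colour singlets, i.e.\ $\mathrm{SU}(N)$-invariant. This forces $n=NB$ with an integer $B$, the baryon number, and we set
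$$ E(N,B)=\inf\left\{\langle\Psi|H_{NB}|\Psi\rangle:\ \Psi\in\gH_{NB}\mbox{ a singlet},\ \|\Psi\|=1\right\}. $$

Witten~\cite{Witten} argued that this system is described by mean-field theory when $N$ is large. Given an orthogonal projector $P$ of rank $B$ on $\gh$, fill its range with quarks of all colours. The resulting Slater determinant is a singlet. Since $\Tr\ct_{12}=0$ and $\Tr(\ct_{12}\mathrm{Ex}_{12})=2N$, the direct term vanishes and the energy is exactly $N\cE[P]$, where
\begin{equation}\label{eq:HF}
\cE[\gamma]=\Tr(-\Delta\gamma)-X(\gamma),\qquad X(\gamma)=\iint_{\R^3\times\R^3}\frac{|\gamma(x,y)|^2}{|x-y|}\,dxdy
\end{equation}
and $|\gamma(x,y)|$ is the Hilbert--Schmidt norm on $\C^q$. Hence
\begin{equation}\label{eq:upper}
E(N,B)\leq Ne(B),\qquad e(B):=\inf\left\{\cE[P]:\ P=P^*=P^2,\ \Tr P=B\right\}.
\end{equation}

This is one of the few settings in which nuclear matter can be approached directly from quarks, and two questions arise. The first is whether~\eqref{eq:upper} is sharp. A general singlet contains coloured sub-clusters (``hidden colour''), and bulk matter requires $B\to\infty$ at fixed $N$, so one needs a bound that is uniform in $B$. The second is whether baryons bind. Cohen, Kumar and Ndousse~\cite{CKN} left open whether this matter is self-bound, and concluded from a mean-field calculation that distant baryons repel. Subsequent work~\cite{ACD} holds that there is no saturation at leading order in $N$, and attributes binding to subleading forces not contained in~\eqref{eq:H}.

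In this paper we answer both questions positively. In particular, distant baryons attract each other at order $N$.

\section{Main results}

Throughout, $q$ is fixed and constants may depend on it. We set $e(0)=0$ and extend $e$ to $\R_+$ by linear interpolation between integers. Our first result is

\begin{theorem}[\textbf{Hartree--Fock limit, uniformly in the baryon number}]\label{thm:HF}\mbox{}\\
Let $a=1/1000$. There is a constant $C$ such that, for all $N\geq2$ and $n\geq1$,
\begin{equation}\label{eq:lower}
H_n\geq Ne(n/N)-CnN^{-a}
\end{equation}
on $\gH_n$. Consequently, for all $B\geq1$,
\begin{equation}\label{eq:HFlimit}
\frac{e(B)}{B}-CN^{-a}\leq\frac{E(N,B)}{NB}\leq\frac{e(B)}{B}.
\end{equation}
\end{theorem}

\begin{proof}[Remarks]\mbox{}\\
\noindent\textbf{1.} For $B=1$ the problem reduces to $N$ bosons with Newtonian attraction, whose Hartree limit is known, see e.g.~\cite{LNR}. For several baryons, the irrelevance of hidden colour was assumed in~\cite{CKN}, tested numerically in one dimension in~\cite{ACJK}, and supported by a formal coherent-state argument in~\cite{AC}. We know of no earlier proof. Stability of matter for $\mathrm{SU}(2)$ charges coupled to a classical gauge field is studied in~\cite{RSS}.

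\medskip
\noindent\textbf{2.} The exponent $a$ is far from optimal: the expected relative error is $1/N$. What we need is that it is independent of $B$.

\medskip
\noindent\textbf{3.} We apply the de Finetti theorem of Brand\~ao and Harrow~\cite{BH,LiSmith} to the $N$ \emph{colours}. Each of them has a whole fermionic Fock space as state space. Its dimension is exponential in the number of modes, but only the logarithm of the dimension enters the error. The method of combining this theorem with an energy cut-off and a decomposition of the interaction into products is due to~\cite{Rougerie,NR}, for Bose gases.
\end{proof}

Our second result concerns the limit problem.

\begin{theorem}[\textbf{Strict binding}]\label{thm:bind}\mbox{}\\
For every integer $B\geq1$ we have $e(2B)<2e(B)$.
\end{theorem}

\begin{proof}[Remarks]\mbox{}\\
\noindent\textbf{1.} Place two copies of a minimizer at a large distance $R$ and let $s$ be their overlap. The Pauli principle costs at most $Cs^2/R$. The exchange term gains the Coulomb energy of the overlap density. This density concentrates along the segment joining the centres, and a line charge has infinite self-energy. The gain is therefore much larger than $s^2/R$. For $B=1$ there is a radial minimizer~\cite{Lieb77}, and the proof then gives attraction at \emph{all} large $R$, for baryons in the same spin-flavour state. This contradicts the repulsion found in~\cite{CKN}.

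\medskip
\noindent\textbf{2.} The same enhancement produces the logarithm in the Heitler--London exchange integral of the hydrogen molecule~\cite{Sugiura}. There it is an artefact of neglecting correlations~\cite{Herring,HF}. Here Theorem~\ref{thm:HF} shows that it is a true effect.

\medskip
\noindent\textbf{3.} Binding through exponentially small overlaps was proved by Gontier, Lewin and Nazar~\cite{GLN} for orthonormal functions with a local nonlinearity. There, attraction and repulsion have different exponential rates. Here they differ only by a logarithm, so we need the exact tail of an unknown, possibly non-radial minimizer (Lemma~\ref{lem:tail}).
\end{proof}

The two theorems have the following consequences for the many-body problem. We begin with bulk matter.

\begin{corollary}[\textbf{Saturation of nuclear matter}]\label{cor:matter}\mbox{}\\
There are constants $N_0,c,C>0$ such that, for all $N\geq N_0$ and all $B\geq2$,
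\begin{equation}\label{eq:sat}
cNB\leq B\,E(N,1)-E(N,B)\leq CNB .
\end{equation}
The bulk energies $E_\infty(N)=\lim_{B\to\infty}E(N,B)/B$ and $e_\infty=\lim_{B\to\infty}e(B)/B$ exist, and
$$ \lim_{N\to\infty}\frac{E_\infty(N)}{N}=e_\infty<\frac{e(B)}{B}\quad\mbox{for every }B\geq1 . $$
In any state of negative energy, the baryon density $\rho$, normalized by $\int\rho=B$, satisfies $\int\rho^{5/3}\leq CB$.
\end{corollary}

For finite nuclei, call $B$ \emph{stable} if $e(B)<e(B')+e(B-B')$ for all integers $0<B'<B$.

\begin{corollary}[\textbf{Stable nuclei}]\label{cor:nuclei}\mbox{}\\
There are infinitely many stable numbers $1=b_1<b_2<\dots$, with $b_2=2$ and $b_{k+1}\leq2^k$. If $B$ is stable, then $e(B)$ is attained and there is $c_B>0$ such that, for $N$ large enough,
$$ E(N,B)\leq E(N,B_1)+\dots+E(N,B_p)-c_BN $$
for every decomposition $B=B_1+\dots+B_p$ into $p\geq2$ positive integers.
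\end{corollary}

\begin{proof}[Remarks]\mbox{}\\
\noindent\textbf{1.} Binding is meant in the sense of these energy inequalities, against break-up into singlets. We do not determine all stable numbers, nor the spatial structure of the bulk.

\medskip
\noindent\textbf{2.} The constant $c$ is presumably tiny and $N_0$ very large. Our results are thus compatible with the Monte Carlo evidence~\cite{AGW} against heavy dibaryons at $N=3$.
\end{proof}

\section{Proofs}

We write $T=\sum_j-\Delta_j$. For background on stability of matter and the Lieb--Thirring inequality, see~\cite{LS}.

\subsection{Standard arguments}

Let $K_\gamma$ be the operator with kernel $\gamma(x,y)/|x-y|$ and $h_\gamma=-\Delta-2K_\gamma$. For self-adjoint $\gamma,\delta$,
\begin{equation}\label{eq:expand}
\cE[\gamma+\delta]=\cE[\gamma]+\Tr(h_\gamma\delta)-X(\delta).
\end{equation}
Item (ii) below is a form of Lieb's variational principle~\cite{Lieb81}.

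\begin{lemma}[\textbf{Hartree--Fock energy}]\label{lem:e}\mbox{}\\
\textup{(i)} The function $e$ is subadditive, non-increasing and $1$-Lipschitz on $\R_+$. Moreover $e(1)<0$ and $e(t)\geq-t/4$.\\
\textup{(ii)} If $0\leq\gamma\leq1$ has finite rank and finite kinetic energy, then $\cE[\gamma]\geq e(\Tr\gamma)$. The inequality is strict unless $\gamma$ is a projector.\\
\textup{(iii)} For every integer $B\geq1$ there is an integer $1\leq B_1\leq B$ such that $e(B_1)$ is attained and $e(B)=e(B_1)+e(B-B_1)$.
\end{lemma}

\begin{proof}
The inequality $\int|f|^2/|x|\leq\|f\|\|\nabla f\|$, applied to the kernel of $0\leq\gamma\leq1$, gives
\begin{equation}\label{eq:hyd}
X(\gamma)^2\leq\Tr(-\Delta\gamma)\Tr\gamma .
\end{equation}
Hence $e(t)\geq-t/4$. Scaling gives $e(1)<0$. Trial states with disjoint supports give subadditivity on integers, so $e$ is non-increasing. If $P$ has rank $B$, then $\Tr(h_PP)\geq-B$ by~\eqref{eq:hyd}. Thus some unit vector $u$ in its range has $\langle u|h_P|u\rangle\geq-1$. Removing it and using~\eqref{eq:expand} shows that $e(B-1)\leq e(B)+1$.

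Let $U$ be uniform on $[0,1)$, so that $e(t)=\E\,e(\lfloor t+U\rfloor)$. The integer $\lfloor s+t+U\rfloor-\lfloor s+U\rfloor$ has the same law as $\lfloor t+U\rfloor$. This extends subadditivity to $\R_+$ and proves (i).

For (ii), let $g_i$ be the eigenvalues of $\gamma$ and replace $g_i$ by
$$\lfloor g_1+\dots+g_i+U\rfloor-\lfloor g_1+\dots+g_{i-1}+U\rfloor.$$
We obtain a random projector $P$ with mean $\gamma$ and rank $\lfloor\Tr\gamma+U\rfloor$. By~\eqref{eq:expand},
$$\cE[\gamma]=\E\,\cE[P]+\E\,X(P-\gamma)\geq e(\Tr\gamma)+\E\,X(P-\gamma).$$

For (iii), let $P_k=\sum_{i=1}^B|u_i^k\rangle\langle u_i^k|$ be a minimizing sequence. The orbitals are bounded in $H^1$ by~\eqref{eq:hyd}. Since $X(P_k)\not\to0$, they do not all vanish in $L^{12/5}$, by the Hardy--Littlewood--Sobolev inequality. By~\cite[Lemma~I.1]{Lions}, after translation and extraction, $u_i^k\rightharpoonup u_i$ in $H^1$ with some $u_i\neq0$. Put
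$$w_i^k=u_i^k-u_i,\qquad \gamma=\sum_i|u_i\rangle\langle u_i|,\qquad \gamma_k=\sum_i|w_i^k\rangle\langle w_i^k|.$$
Local compactness gives $X(|u_i\rangle\langle w_i^k|)\to0$ and $|u_i||w_j^k|\to0$ in $L^{6/5}$. Therefore $\cE[P_k]=\cE[\gamma]+\cE[\gamma_k]+o(1)$. The Gram matrices of $(u_i)$ and $(w_i^k)$ add up to $1+o(1)$. So $\gamma\leq1$, $\gamma_k\leq1+o(1)$ and $\Tr\gamma_k\to B-t$, where $t=\Tr\gamma>0$. By (i) and (ii),
$$ e(B)\geq\cE[\gamma]+e(B-t)\geq e(t)+e(B-t)\geq e(B). $$
Equality holds throughout, so $\gamma$ is a minimizing projector of rank $B_1=t$.
\end{proof}

Denote by $\gb$ the ball of centre $z$ and radius $r$. The Fefferman--de la Llave formula~\cite{FL} reads
\begin{equation}\label{eq:FL}
\frac1{|x-y|}=\int\1_\gb(x)\1_\gb(y)\,d\nu(\gb),\qquad d\nu=\frac{dz\,dr}{\pi r^5}.
\end{equation}
It shows that $K_\gamma\geq0$ when $\gamma\geq0$, and that
$$ H_n=T+\int V_\gb\,d\nu,\qquad V_\gb=\sum_{i<j}\ct_{ij}\1_\gb(x_i)\1_\gb(x_j). $$
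If $\gb$ contains $m$ particles, then $V_\gb\geq-m$, because $\sum_A(\sum_{x_j\in\gb}\tau_j^A)^2\geq0$. Also $\|\ct_{ij}\|=2/(N-1)$. Hence
\begin{equation}\label{eq:ball}
V_\gb\geq-m\min\left\{1,\frac{m-1}{N-1}\right\}.
\end{equation}
The balls containing a given point have $\nu$-measure $\frac43r^{-2}dr$. Thus any family of balls of radii $r\geq\ell$ contributes at least $-4n/(3\ell)$. For small balls we use the Pauli principle, with a splitting of the particles as in~\cite{LevyLeblond}.

\begin{lemma}[\textbf{Short distances}]\label{lem:short}\mbox{}\\
For all $\eta,\ell>0$ we have, on $\gH_n$,
$$ \int_{r<\ell}V_\gb\,d\nu\geq-\eta T-C\eta^{-3/2}\ell^{1/2}n . $$
In particular $H_n\geq T/2-Cn$, with $C$ independent of $N$.
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,n\}$ define
$$ U_J(x)=\int_0^\ell\min\left\{1,\frac{\#\{k\notin J:|x-x_k|<2r\}}{N-1}\right\}\frac{dr}{r^2}. $$
By~\eqref{eq:ball}, the left side is at least $-\frac43\sum_jU_{\{j\}}(x_j)$. Choose $J$ uniformly at random. Any set of indices has at least half of its elements outside $J$ with probability at least $1/2$. Hence
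$$\sum_jU_{\{j\}}(x_j)\leq8\,\E\sum_{j\in J}U_J(x_j).$$
Let $\delta_i(x)$ be the distance from $x$ to the $i$-th closest of the points $x_k$, $k\notin J$, and $\delta_i=\infty$ if there are fewer than $i$ of them. Then
$$U_J=\frac1{N-1}\sum_{i=1}^{N-1}\left(\frac2{\delta_i}-\frac1\ell\right)_+ .$$
Jensen's inequality gives
$$ \int_{\R^3}U_J^{5/2}\leq\frac{C}{N}\sum_{k\notin J}\int_{|x-x_k|<2\ell}\frac{dx}{|x-x_k|^{5/2}}\leq\frac{C\ell^{1/2}n}{N}. $$
Freeze the particles outside $J$. Those in $J$ are fermions with $qN$ internal states, so the Lieb--Thirring inequality yields
$$ \sum_{j\in J}\left(-\eta\Delta_j-\tfrac{32}{3}U_J(x_j)\right)\geq-CN\eta^{-3/2}\int U_J^{5/2}\geq-C\eta^{-3/2}\ell^{1/2}n . $$
Averaging over $J$ proves the first claim. For the second, take $\eta=1/2$ and $\ell=1$.
\end{proof}

The last tool is from~\cite{BH,LiSmith}.

\begin{lemma}[\textbf{Information-theoretic de Finetti theorem}]\label{lem:deF}\mbox{}\\
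Let $\Gamma$ be a permutation-invariant density matrix on $(\C^D)^{\otimes N}$, $N\geq3$, with two-factor marginal $\Gamma^{(2)}$. There is a probability measure $\mu$ on density matrices of $\C^D$ such that, for all operators $A,A'$,
$$ \left|\Tr\left[A\otimes A'\left(\Gamma^{(2)}-\int\sigma^{\otimes2}d\mu(\sigma)\right)\right]\right|\leq C\|A\|\|A'\|\sqrt{\frac{\log D}{N}} . $$
\end{lemma}

The references bound the $\ell^1$ distance between the outcome distributions of local measurements. For self-adjoint $A,A'$ the above follows by measuring in their eigenbases. In general one takes real and imaginary parts.

\subsection{Mean-field argument}

Set
$$ \eps=N^{-1/1000},\qquad \ell=\eps^5,\qquad L=\eps^{-7}. $$
We may assume $\eps$ small, since otherwise~\eqref{eq:lower} follows from Lemma~\ref{lem:short} and $e\leq0$.

Let $Q$ be a cube of side $L$, and $Q^\circ$ the set of its points at distance more than $1/\eps$ from the boundary. Let $\cB_Q$ be the family of balls $\gb\subset Q^\circ$ of radius at least $\ell$, and put
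$$ V_Q=\int_{\cB_Q}V_\gb\,d\nu=\sum_{i<j}\ct_{ij}v(x_i,x_j). $$
The function $v$ vanishes outside $Q^\circ\times Q^\circ$, and
\begin{equation}\label{eq:v}
0\leq v(x,y)\leq\min\left\{\frac1{|x-y|},\frac{4}{3\ell}\right\},\qquad\nu(\cB_Q)\leq L^3\ell^{-4}=\eps^{-41}.
\end{equation}
We write $-\Delta_Q$ for the Neumann Laplacian and $T_Q$ for the corresponding kinetic energy.

\begin{lemma}[\textbf{Energy in one cube}]\label{lem:cube}\mbox{}\\
For every $k$ we have, on $\bigwedge^k(L^2(Q;\C^q)\otimes\C^N)$,
$$ (1+\eps)T_Q+V_Q\geq Ne(k/N)-C\eps k . $$
\end{lemma}

\begin{proof}
\textbf{Step 1: extreme densities.} If $k\leq\eps^6N$, then $V_Q\geq-Ck^2/(N\ell)\geq-C\eps k$. If $k\geq\eps^{-29}N$, counting Neumann eigenvalues gives $T_Q\geq ck(k/N)^{2/3}L^{-2}$. This exceeds $4k/(3\ell)$, so $T_Q+V_Q\geq0$. As $e\leq0$, we may assume
\begin{equation}\label{eq:k}
\eps^6\leq k/N\leq\eps^{-29}.
\end{equation}

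\smallskip
\noindent\textbf{Step 2: energy cut-off.} Let $\Lambda=\eps^{-72}$ and $\Pi=\1(-\Delta_Q\leq\Lambda)$ on $L^2(Q;\C^q)$. Its rank is $d\leq C\Lambda^{3/2}L^3=C\eps^{-129}$. The two-body operator $w=\ct_{12}v(x_1,x_2)$ has norm at most $C/(N\ell)$. By Cauchy--Schwarz,
\begin{align*}
w-\Pi^{\otimes2}w\Pi^{\otimes2}&\geq-\|w\|\left(\Lambda^{-1/2}+2\Lambda^{1/2}(1-\Pi^{\otimes2})\right)\\
&\geq-2\|w\|\Lambda^{-1/2}\left(1-\Delta_{Q,1}-\Delta_{Q,2}\right).
\end{align*}
Summed over pairs, this error is at most $C\eps^2(k+T_Q)$, by~\eqref{eq:k}. Hence
$$ (1+\eps)T_Q+V_Q\geq G-\eps k,\qquad G=\sum_j(-\Delta_Q\Pi)_j+\int_{\cB_Q}\sum_{i<j}\ct_{ij}f_if_j\,d\nu, $$
where $f=\Pi\1_\gb\Pi$. The operator $G$ acts only on the low modes and conserves their occupation $k'\leq k$. Since $e$ is non-increasing, it suffices to show that
\begin{equation}\label{eq:goal}
G\geq Ne(t)-C\eps k\quad\mbox{on }\bigwedge\nolimits^{k'}(\mathrm{Ran}\,\Pi\otimes\C^N),\qquad t=k'/N\leq d .
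\end{equation}

\smallskip
\noindent\textbf{Step 3: colours as particles.} Let $\gF$ be the fermionic Fock space over $\mathrm{Ran}\,\Pi$, of dimension $2^d$. The Fock space over $\mathrm{Ran}\,\Pi\otimes\C^N$ is $\gF^{\otimes N}$, and the bilinears $c^*_{b\alpha}c_{b\beta}$ of colour $b$ act on the $b$-th factor only.

Fix a ball and use an eigenbasis of $f$, with eigenvalues $0\leq\lambda_\alpha\leq1$. Put $J_{bb'}=\sum_\alpha\lambda_\alpha c^*_{b\alpha}c_{b'\alpha}$. From~\eqref{eq:H},
$$ \sum_{i<j}\ct_{ij}f_if_j=\frac{N}{N^2-1}\Big[\sum_{b,b'}J_{bb'}J_{b'b}-\frac1N\Big(\sum_bJ_{bb}\Big)^2-\Big(N-\frac1N\Big)\sum_jf_j^2\Big]. $$
We have $\sum_bJ_{bb}^2\geq N^{-1}(\sum_bJ_{bb})^2$. For $b\neq b'$, the anticommutation relations give
$$ J_{bb'}J_{b'b}=\sum_\alpha\lambda_\alpha^2c^*_{b\alpha}c_{b\alpha}-W_{bb'},\qquad
W_{bb'}=\sum_{\alpha,\beta}\lambda_\alpha\lambda_\beta\,(c^*_{b\alpha}c_{b\beta})(c^*_{b'\beta}c_{b'\alpha}). $$
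Since $\sum_jf_j^2\leq Nd$, we obtain
\begin{equation}\label{eq:W}
\sum_{i<j}\ct_{ij}f_if_j\geq-d-\frac{N}{N^2-1}\sum_{b\neq b'}W_{bb'} .
\end{equation}
After inserting~\eqref{eq:W} in $G$, we have an operator that commutes with permutations of the factors of $\gF^{\otimes N}$. We may therefore test it on a permutation-invariant state $\Gamma$ with exactly $k'$ particles.

\smallskip
\noindent\textbf{Step 4: de Finetti.} Apply Lemma~\ref{lem:deF} to $\Gamma$ and set $\xi=\sqrt{d/N}$. For a state $\sigma$ on $\gF$, let $0\leq\gamma_\sigma\leq\Pi$ be its one-body density matrix. Then
$$ \Tr(W_{12}\,\sigma^{\otimes2})=\Tr(f\gamma_\sigma f\gamma_\sigma)=\iint_{\gb\times\gb}|\gamma_\sigma(x,y)|^2dxdy . $$
The operator $W_{12}$ is a sum of $d^2$ products of contractions, and the kinetic energy of one colour has norm at most $\Lambda d$. Using $\nu(\cB_Q)\leq\Lambda$ and $1/N\leq\xi$, we deduce
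\begin{equation}\label{eq:afterdeF}
\frac{\Tr(G\Gamma)}{N}\geq\int\left(\Tr(-\Delta_Q\gamma_\sigma)-\iint v|\gamma_\sigma|^2\right)d\mu(\sigma)-C\Lambda d^2\xi .
\end{equation}
Let $\mathcal N_b$ count the quarks of colour $b$. In the state $\Gamma$ we have $\sum_b(\mathcal N_b-t)=0$, so $(\mathcal N_1-t)(\mathcal N_2-t)$ has non-positive expectation. Lemma~\ref{lem:deF} then gives
\begin{equation}\label{eq:trace}
\int(\Tr\gamma_\sigma-t)^2d\mu(\sigma)\leq Cd^2\xi .
\end{equation}

Choose $\chi\in C_c^\infty(Q)$ with $0\leq\chi\leq1$, $\chi=1$ on $Q^\circ$ and $|\Delta\chi|\leq C\eps^2$. By~\eqref{eq:v} and Lemma~\ref{lem:e}, the integrand in~\eqref{eq:afterdeF} is at least
\begin{align*}
\cE[\chi\gamma_\sigma\chi]-C\eps^2\Tr\gamma_\sigma&\geq e(\Tr\gamma_\sigma)-C\eps^2\Tr\gamma_\sigma\\
&\geq e(t)-C\eps^2t-C|\Tr\gamma_\sigma-t| .
\end{align*}
With~\eqref{eq:trace} we find
$$ \frac{\Tr(G\Gamma)}{N}\geq e(t)-C\eps^2t-Cd\xi^{1/2}-C\Lambda d^2\xi . $$
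Since $\xi\leq C\eps^{435}$, the last two errors are at most $C\eps^7\leq C\eps k/N$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HF}]
As $e\leq0$, we need only consider normalized states with $\langle H_n\rangle\leq0$. By Lemma~\ref{lem:short} they satisfy $\langle T\rangle\leq Cn$. The same lemma with $\eta=\eps$ shows that the balls of radius $r<\ell$ contribute at least $-C\eps n$.

Tile $\R^3$ by cubes of side $L$ and translate the tiling at random, as in the sliding method of~\cite{CLY}. A given ball of radius $r\geq\ell$ belongs to no $\cB_Q$ with probability at most
$$C\min\left\{1,\frac{\eps^{-1}+r}{L}\right\}\leq C\left(\frac1{\eps L}+\sqrt{\frac rL}\right).$$
By~\eqref{eq:ball}, for some translation, all such balls together contribute at least
$$ -Cn\int_\ell^\infty\left(\frac1{\eps L}+\sqrt{\frac rL}\right)\frac{dr}{r^2}\geq-C\eps n . $$
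Therefore
$$\langle H_n\rangle\geq\Big\langle(1+\eps)T+\sum_QV_Q\Big\rangle-C\eps n.$$
Neumann bracketing, Lemma~\ref{lem:cube} and subadditivity now yield
$$ \langle H_n\rangle\geq\inf_{\sum_Qk_Q=n}\sum_QNe(k_Q/N)-C\eps n\geq Ne(n/N)-C\eps n . $$
This is~\eqref{eq:lower}. Together with~\eqref{eq:upper} it gives~\eqref{eq:HFlimit}.
\end{proof}

\subsection{Binding argument}

In this subsection $P$ is a minimizer for $e(B)$, and constants may depend on $P$. The first variation shows that $h_P$ commutes with $P$. Write $P=\sum_{i=1}^B|u_i\rangle\langle u_i|$ with eigenfunctions $u_i$ of $h_P$. Removing $u_i$ and using~\eqref{eq:expand}, we see that its eigenvalue is at most $e(B)-e(B-1)\leq e(1)<0$. So $u=(u_1,\dots,u_B):\R^3\to\C^{qB}$ solves
\begin{equation}\label{eq:EL}
(-\Delta+M-2V(x))u=0,\qquad V_{ij}(x)=\int_{\R^3}\frac{\langle u_j(y),u_i(y)\rangle_{\C^q}}{|x-y|}\,dy,
\end{equation}
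with a constant diagonal matrix $M>0$.

The Hermitian matrix $V$ is bounded and tends to $0$ at infinity. By Kato's inequality, the maximum principle and elliptic regularity, $u$ is smooth and decays exponentially with all its derivatives. Orthonormality then gives
\begin{equation}\label{eq:V}
V(x)=|x|^{-1}+O(|x|^{-2}),\qquad\nabla V(x)=\nabla|x|^{-1}+O(|x|^{-3}).
\end{equation}

We need the exact behaviour of $u$ at infinity. The proof uses a frequency function, in the spirit of~\cite{AN}. See~\cite{FHHH} for related lower bounds on scalar eigenfunctions.

\begin{lemma}[\textbf{Tail of a minimizer}]\label{lem:tail}\mbox{}\\
There are $\kappa>0$ and a non-zero $f\in L^2(\mathbb S^2;\C^{qB})$ such that
$$ r^{1-1/\kappa}\ee^{\kappa r}u(r\,\cdot)\underset{r\to\infty}{\longrightarrow}f\quad\mbox{in }L^2(\mathbb S^2;\C^{qB}). $$
\end{lemma}

\begin{proof}
All estimates are for large $r$, and norms are those of $L^2(\mathbb S^2;\C^{qB})$. The function $\varphi(r)=r\,u(r\,\cdot)$ solves
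$$ \varphi''=A(r)\varphi,\qquad A(r)=M-\frac2r-\frac{\Delta_{\mathbb S^2}}{r^2}+W(r), $$
with $W$ self-adjoint and $\|W\|+r\|W'\|\leq Cr^{-2}$, by~\eqref{eq:V}. In particular $A\geq c^2>0$.

\smallskip
\noindent\textbf{Step 1: monotonicity.} Let $g=\|\varphi\|$. We have
$$ -\re\langle\varphi,\varphi'\rangle(r)=\int_r^\infty\left(\|\varphi'\|^2+\langle\varphi,A\varphi\rangle\right)\geq2c\int_r^\infty\|\varphi\|\|\varphi'\|\geq c\,g(r)^2 . $$
If $g(r)=0$, then $u$ vanishes outside a ball, which unique continuation forbids. So we may define
$$ p=-g'/g\geq c,\qquad\psi=\varphi/g,\qquad\lambda=\langle\psi,-\Delta_{\mathbb S^2}\psi\rangle,\qquad F=\|\varphi'\|^2-\langle\varphi,A\varphi\rangle . $$
Using $\|\varphi'\|^2=g^2(p^2+\|\psi'\|^2)$, one computes
$$ p'=F/g^2-2\|\psi'\|^2,\qquad F'=-\langle\varphi,A'\varphi\rangle . $$
Integrating the second identity from infinity gives
\begin{equation}\label{eq:F}
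\frac{F(r)}{g(r)^2}\leq\left(\frac2{r^2}+\frac C{r^3}\right)I(r)-2I_1(r),
\end{equation}
where
$$ I(r)=\int_r^\infty\frac{g(s)^2}{g(r)^2}\,ds,\qquad I_1(r)=\int_r^\infty\frac{\lambda(s)}{s^3}\frac{g(s)^2}{g(r)^2}\,ds . $$
Since $I\leq1/(2c)$, the function $p+C/r$ is non-increasing for a suitable $C$. Hence $p$ has a limit $\kappa\geq c$, and $p\geq\kappa-C/r$. This improves the bound on $I$ to $I\leq1/(2\kappa)+C/r$. For a suitable $C_1$, the function
$$ \delta(r)=p(r)-\kappa+\frac1{\kappa r}+\frac{C_1}{r^2} $$
therefore satisfies
\begin{equation}\label{eq:delta}
\delta'\leq-2I_1-2\|\psi'\|^2 .
\end{equation}
In particular $\delta$ decreases to $0$.

\smallskip
\noindent\textbf{Step 2: fast components are negligible.} Let $\Theta=\1(M>\kappa^2)$ and $y=\|\Theta\varphi\|$. Choose $\kappa<\kappa'<\kappa_+$ such that $M$ has no eigenvalue in $(\kappa^2,\kappa_+^2]$. Since $\Theta$ commutes with $A-W$, we have
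$$-y''+\kappa_+^2y\leq Cr^{-2}g$$
in the sense of distributions on some $(r_1,\infty)$. We may assume $0<p\leq\kappa'$ there, so that $g(s)\leq\ee^{\kappa'|r-s|}g(r)$. The maximum principle gives
$$ y(r)\leq C\ee^{-\kappa_+r}+C\int_{r_1}^\infty\ee^{-\kappa_+|r-s|}s^{-2}g(s)\,ds\leq Cr^{-2}g(r). $$
Thus $\langle\psi,M\psi\rangle\leq\kappa^2+Cr^{-4}$.

\smallskip
\noindent\textbf{Step 3: decay of $\delta$.} By~\eqref{eq:F} and Step 2,
$$ p^2\leq\langle\psi,A\psi\rangle+\frac F{g^2}\leq\kappa^2-\frac2r+\frac\lambda{r^2}+\frac C{r^2}. $$
Expressing $p$ in terms of $\delta$, we get
$$\frac{\lambda}{r^2}\geq2\left(\kappa-\frac Cr\right)\delta-\frac C{r^2}.$$
Fix $s_0$ with $\ee^{-2\kappa s_0}=1/10$, and restrict the integral $I_1$ to $[r,r+s_0]$. There $\delta(s)\geq\delta(r+s_0)$, and $g(s)/g(r)=\ee^{-\kappa(s-r)}+o(1)$. So~\eqref{eq:delta} implies
$$ \delta'(r)\leq-\frac7{4r}\,\delta(r+s_0)+\frac C{r^3} $$
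for $r$ larger than some $r_2$. Multiply by $r^{3/2}$ and integrate:
$$ R^{3/2}\delta(R)\leq C+\frac32\int_{r_2}^Rr^{1/2}\delta(r)\,dr-\frac74\int_{r_2+s_0}^{R+s_0}(r-s_0)^{1/2}\delta(r)\,dr\leq C . $$
The last step uses $\delta\geq0$ and $\frac74(r-s_0)^{1/2}\geq\frac32r^{1/2}$ for large $r$.

\smallskip
\noindent\textbf{Step 4: conclusion.} We now know that $p=\kappa-1/(\kappa r)+O(r^{-3/2})$. Hence $r^{-1/\kappa}\ee^{\kappa r}g(r)$ has a positive limit. By~\eqref{eq:delta},
$$ \int_r^{2r}\|\psi'\|\leq\left(r\,\delta(r)/2\right)^{1/2}\leq Cr^{-1/4}. $$
Summing over dyadic intervals shows that $\psi(r)$ converges to a unit vector.
\end{proof}

We now build a trial state from two copies of $P$. Fix a unit vector $\mathbf n$, let $z=R\,\mathbf n$, and for $O\in\mathrm{SO}(3)$ put
$$ u^{(1)}(x)=u(Ox),\qquad u^{(2)}(x)=u(O(z-x)). $$
The associated projectors $P_1,P_2$ are again minimizers. Define
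$$ \varrho(x)=\langle u^{(1)}(x),u^{(2)}(x)\rangle_{\C^{qB}},\qquad D(\varrho)=\iint\frac{\overline{\varrho(x)}\varrho(y)}{|x-y|}\,dxdy, $$
$$ Z=\int_{\R^3}|u^{(1)}(x)||u^{(2)}(x)|\left(1+\frac R{|x|}+\frac R{|z-x|}\right)dx . $$

\begin{lemma}[\textbf{Energy of two clusters}]\label{lem:two}\mbox{}\\
For all large $R$, uniformly in $O$,
$$ e(2B)-2e(B)\leq-\frac2BD(\varrho)+C\frac{Z^2}R . $$
\end{lemma}

\begin{proof}
Let $\varrho_{ij}(x)=\langle u_i^{(1)}(x),u_j^{(2)}(x)\rangle_{\C^q}$ and $S_{ij}=\int\varrho_{ij}$. Then $\|S\|\leq CZ$, and $\|S\|\leq C/R$ by exponential decay. For large $R$ the $2B$ orbitals are thus linearly independent. Write the projector on their span as $P_1+P_2+\delta$. Inverting the Gram matrix gives
$$ \delta=(P_1P_2P_1-P_1P_2)+(P_2P_1P_2-P_2P_1)+\delta_3, $$
where $\delta_3$ is a combination of rank-one operators built from the orbitals, with coefficients $O(\|S\|^3)$.

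By~\eqref{eq:expand}, with $h=-\Delta-2K_{P_1}-2K_{P_2}$,
\begin{equation}\label{eq:twoexp}
e(2B)\leq2e(B)-2\Tr(K_{P_1}P_2)+\Tr(h\delta).
\end{equation}
Since $D$ is a positive quadratic form and $\varrho=\sum_i\varrho_{ii}$,
$$ \Tr(K_{P_1}P_2)=\sum_{i,j}D(\varrho_{ij})\geq\frac1BD(\varrho). $$
Next, $h=h_{P_1}-2K_{P_2}$ and $h_{P_1}$ commutes with $P_1$. Therefore
$$ \Tr\big(h(P_1P_2P_1-P_1P_2)\big)=2\Tr(P_2K_{P_2}P_1)-2\Tr(K_{P_2}P_1P_2P_1). $$
The last trace is non-negative. By~\eqref{eq:EL} and~\eqref{eq:V} we have $|K_{P_2}u_j^{(2)}(x)|\leq C|u^{(2)}(x)|/|z-x|$, whence
$$ |\Tr(P_2K_{P_2}P_1)|=\Big|\sum_{i,j}\langle K_{P_2}u_j^{(2)}|u_i^{(1)}\rangle S_{ij}\Big|\leq C\|S\|\frac ZR\leq C\frac{Z^2}R . $$
The terms with $1$ and $2$ exchanged obey the same bound. Finally $|\Tr(h\delta_3)|\leq C\|S\|^3\leq CZ^2/R$. Taking real parts in~\eqref{eq:twoexp} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bind}]
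By Lemma~\ref{lem:e}(iii),
$$e(2B)-2e(B)\leq e(2B_1)-2e(B_1)$$
for some $B_1$ such that $e(B_1)$ is attained. We may thus assume that $e(B)$ has a minimizer $P$. It remains to make the right side in Lemma~\ref{lem:two} negative.

With $\kappa$ from Lemma~\ref{lem:tail} and $\theta=1/\kappa$, write
$$ u(x)=m(x)\Phi(x),\qquad m(x)=(1+|x|)^{\theta-1}\ee^{-\kappa|x|}. $$
Then $\Phi(r\,\cdot)$ is bounded in $L^2(\mathbb S^2)$ uniformly in $r\geq0$, and converges to $f\neq0$. Let $\E$ be the Haar average over $O$. Then
\begin{equation}\label{eq:Phi1}
\E\,|\Phi(Ox)||\Phi(Ox')|\leq C\quad\mbox{for all }x,x' .
\end{equation}
Rotations act continuously on $L^2$. So, when $|x|,|x'|\to\infty$ and the angle between $x$ and $x'$ tends to $0$,
\begin{equation}\label{eq:Phi2}
\E\,\langle\Phi(Ox),\Phi(Ox')\rangle\to c_0:=\frac1{4\pi}\int_{\mathbb S^2}|f|^2>0 .
\end{equation}

Introduce coordinates $t\in(0,1)$ and $\tau>0$ by
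$$ |x|=Rt+\tau/2,\qquad|z-x|=R(1-t)+\tau/2, $$
together with the azimuth $\phi$ around $\mathbf n$. The volume element is $|x||z-x|\,dt\,d\tau\,d\phi$. With $\omega(r)=r(1+r)^{\theta-1}$,
\begin{equation}\label{eq:cigar}
m(x)m(z-x)\,dx=\ee^{-\kappa R}\,\omega(|x|)\,\omega(|z-x|)\,\ee^{-\kappa\tau}\,dt\,d\tau\,d\phi .
\end{equation}
For $R\geq1$, the quantity $R^{-2\theta}\omega(|x|)\omega(|z-x|)$ is bounded by $(2+\tau)^{2\theta}$, and it tends to $(t(1-t))^\theta$ as $R\to\infty$. Hence
$$ s_R:=\int_{\R^3}m(x)m(z-x)\,dx\sim cR^{2\theta}\ee^{-\kappa R} $$
with $c>0$. Moreover
$$ \int_0^1\frac R{|x|}\,\omega(|x|)\,dt\leq\frac{(1+R+\tau/2)^\theta}{\theta}, $$
and likewise with $|z-x|$ in place of $|x|$. With~\eqref{eq:Phi1} this gives, for large $R$,
\begin{equation}\label{eq:EZ}
\E\,Z\leq C_0\,s_R .
\end{equation}

A segment has zero capacity in $\R^3$. Given $\eta>0$, we can therefore find $\chi\in C_c^\infty(\R^3)$ with $0\leq\chi\leq1$, equal to $1$ near the segment $[0,\mathbf n]$, and such that $\int|\nabla\chi|^2\leq\eta$. Put
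$$Y=\int_{\R^3}\varrho(x)\chi(x/R)\,dx.$$
By Cauchy--Schwarz in Fourier space,
\begin{equation}\label{eq:cap}
D(\varrho)\geq\frac{4\pi|Y|^2}{\eta R}.
\end{equation}
At fixed $(t,\tau,\phi)$ we have $x/R\to t\,\mathbf n$ and $(z-x)/R\to(1-t)\,\mathbf n$. So~\eqref{eq:Phi1}--\eqref{eq:cigar} and dominated convergence give $\E\,Y/s_R\to c_0$.

Comparing with~\eqref{eq:EZ}, for every large $R$ there is a rotation $O$ such that
$$ \re Y>\frac{c_0}{2C_0}Z\geq0 . $$
For this rotation, Lemma~\ref{lem:two} and~\eqref{eq:cap} yield
$$ e(2B)-2e(B)\leq\frac{|Y|^2}R\left(-\frac{8\pi}{B\eta}+\frac{4CC_0^2}{c_0^2}\right). $$
The constants $C,C_0,c_0$ do not depend on $\eta$. For small $\eta$ the right side is strictly negative.
\end{proof}

We end with the two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:matter}]
Let $c_1=2e(1)-e(2)>0$. For $B\geq2$, subadditivity gives
$$e(B)\leq Be(1)-\lfloor B/2\rfloor c_1\leq B\left(e(1)-c_1/3\right).$$
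By~\eqref{eq:HFlimit},
$$ B\,E(N,1)-E(N,B)\geq NB\left(c_1/3-CN^{-a}\right), $$
which is the lower bound in~\eqref{eq:sat}. The upper bound follows from Lemma~\ref{lem:short} and $E(N,1)\leq0$.

Placing singlets far apart shows that $E(N,\cdot)$ is subadditive. So both bulk limits exist and equal the corresponding infima, and~\eqref{eq:HFlimit} gives $E_\infty(N)/N\to e_\infty$. Also $e_\infty\leq e(2B)/(2B)<e(B)/B$. Finally, in a state of negative energy, the Lieb--Thirring inequality and Lemma~\ref{lem:short} give $cN\int\rho^{5/3}\leq\langle T\rangle\leq CNB$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nuclei}]
By induction, every $B$ is a sum of stable numbers $B_j$ with $e(B)=\sum_je(B_j)$. These are pairwise distinct, for otherwise Theorem~\ref{thm:bind} would lower the energy. Take $B=1+b_1+\dots+b_k$. Its decomposition must contain a stable number larger than $b_k$. Hence $b_{k+1}$ exists and
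$$b_{k+1}\leq1+b_1+\dots+b_k\leq2^k.$$
If $B$ is stable, then $B_1=B$ in Lemma~\ref{lem:e}(iii), so $e(B)$ is attained. By subadditivity, $e(B)<\sum_je(B_j)$ for each of the finitely many non-trivial decompositions of $B$. The many-body inequality follows from~\eqref{eq:HFlimit}.
\end{proof}

\end{document}
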